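\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{observation}[lemma]{Observation}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\Fix}{\mathit{Fix}}
\newcommand{\Br}{\mathit{Branch}}
\newcommand{\Kum}{\mathit{Kum}}
\newcommand{\Res}{\mathit{Res}}
\newcommand{\Coh}{\mathit{Coh}}

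\begin{document}
\title{Whittaker groups and Kummer coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperelliptic Mumford curve is uniformized by means of a free product of involutions in $PGL_2$. A map $FB$, given by theta functions, sends the fixed points of these involutions to the branch points of the curve. For residue characteristic $\neq2$, van der Put and Top showed that $FB$ is a finite \'etale Galois covering on the restricted fixed points of a given configuration.

We determine $FB$ on the space of \emph{all} fixed points in good position, for cyclic coverings of any degree, in any characteristic and residue characteristic. This space is the universal topological covering of an explicit Kummer (or Artin--Schreier) covering of the space of branch points. The restricted fixed points map isomorphically onto an explicit domain in the Kummer covering. This extends the theorem of van der Put and Top to all these cases, provides algebraic equations for their coverings, and gives the exact field of definition of the fixed points.
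\end{abstract}
\maketitle

\section{Introduction and Summary}

Non-archimedean Whittaker groups go back to \cite{P,G-vdP}; the name recalls Whittaker's work on complex hyperelliptic curves. Let $K$ be a complete non-archimedean field. Pairs of points $\{a_i,b_i\}_{i=0}^g$ of $\PP$ are in \emph{good position} if the involutions fixing them generate a discontinuous group $\Gamma$ which is their free product. The quotient by $\Gamma$ of the set $\Omega$ of ordinary points is a projective line, and the images $\alpha_i,\beta_i$ of $a_i,b_i$ are the branch points of a hyperelliptic Mumford curve. To uniformize a given curve one has to invert the map $FB\colon(a_i,b_i)_i\mapsto(\alpha_i,\beta_i)_i$.

Van der Put and Top \cite[Theorem 5.8]{vdP-T} proved that $FB\colon\Fix_{P,m}\to\Br_{P,m}$ is an \'etale Galois covering with group $\{\pm1\}^{d-1}$. Here the residue characteristic is not $2$, the combinatorial type $(P,m)$ of the points is prescribed, the fixed points satisfy a condition called ``restricted'', and $2^d$ counts fundamental domains. For genus $2$ and $3$ they computed approximations of $FB$. We remove these hypotheses, allow cyclic coverings of every degree, and identify the covering exactly.

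Several earlier results are close to ours. The branch loci of cyclic coverings by Mumford curves were studied by Van Steen \cite{S1,S2}, and determined by Bradley \cite{Br} and Mikami \cite{Mi}; the inequalities defining our space $\Br$ are of their type. For prime degree $p\neq\operatorname{char}K$ and discrete valuations, Yelton \cite{Y1,Y2} showed that fixed points can be moved to an ``optimal'' position, and compared their tree with that of the branch points. The closed disk position is treated in \cite{T,Ka}, and algorithms for inverting $FB$ in odd residue characteristic in \cite{KMMP}. Spaces of marked discontinuous groups, with the discontinuous action of outer automorphisms on them, are due to Gerritzen \cite{Ge} and Herrlich \cite{He}; see \cite{P-T} for Berkovich spaces. Infinitesimal deformations of groups and of curves are compared in \cite{C-K}. We prove the versions of these facts that we need. What is new is the identification of the covering $FB$, and its consequences.

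The paper is arranged as follows. \textit{Section~\ref{s2}} introduces the spaces of fixed points and of branch points, and a finite covering $\Kum\to\Br$. Configurations are replaced by \emph{patterns}. \textit{Section~\ref{s3}} deals with the space $\Fix$ of all tuples in good position. In \textit{Section~\ref{s4}}, theta functions are used to lift $FB$ to an \'etale morphism $\Fix\to\Kum$. Its fibres are found in \textit{Section~\ref{s5}} by means of fundamental domains in a tree.

\textit{Section~\ref{s6}} contains the main results (Theorems~\ref{main} and \ref{strata}, Corollary~\ref{field}). We state them here for hyperelliptic curves with $\operatorname{char}K\neq2$ and arbitrary residue characteristic. Put
\begin{equation}\label{cross}
\lambda_{ij}=\frac{(\alpha_i-\beta_i)(\alpha_j-\beta_j)}{(\alpha_i-\beta_j)(\alpha_j-\beta_i)},\qquad
m_{ijk}=\frac{(\alpha_k-\beta_i)(\alpha_j-\alpha_i)}{(\alpha_k-\alpha_i)(\alpha_j-\beta_i)}\qquad(j,k\neq i).
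\end{equation}
Then $\Br$ is given by $|\lambda_{ij}|<|16|$, and $\Kum$ is the covering of degree $2^{g^2-1}$ on which the $m_{ijk}$ become squares.
\begin{quote}\it
{\rm(1)} $FB\colon\Fix\to\Br$ is an \'etale Galois covering, whose group consists of the outer automorphisms of $\Gamma$ that send each generator to a conjugate. It factors through $\Kum$, and $\Fix$ is the universal topological covering of $\Kum$.

{\rm(2)} Prescribe for each $i$ the equivalence relation $|m_{ijk}-1|<|4|$ on the indices $j,k\neq i$, with $d_i$ classes. Over this part of $\Br$ the restricted fixed points form a connected Galois covering with group $\{\pm1\}^{\sum(d_i-1)}$. It is given by the square roots of $\sum(d_i-1)$ of the $m_{ijk}$.

{\rm(3)} If the branch points are $K$-rational, then every normalized tuple of fixed points above them generates exactly the field $K(\sqrt{m_{ijk}}\,:\,i,j,k)$.
\end{quote}

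In \textit{Section~\ref{s7}} we compare with \cite{vdP-T} and treat genus $2$ and $3$. An example over $\mathbb{Q}_2$ shows that in residue characteristic $2$ the configuration does not determine the degree of the covering, so that patterns cannot be avoided. Discontinuous groups with non-abelian finite subgroups or with amalgamation are not considered in this paper.

\section{Patterns, branch points and fixed points}\label{s2}

\subsection{Pairs and Whittaker groups}
The field $K$ is complete for a non-trivial non-archimedean valuation. Analytic spaces are those of Berkovich \cite{Be1,Be2}, and varieties are identified with their analytifications. The letter $C$ denotes an arbitrary complete, algebraically closed extension of $K$. We use freely that two points with the same image under a morphism come from $C$-valued points with the same image, for a suitable $C$.

Fix $g\geq1$. For $i=0,\dots,g$ let $Z_i$ be $\Gm$ or $\Ga$, with group law $\oplus,\ominus$ and neutral element $e_i$. It acts on $\PP$ by $t\mapsto c\oplus t$. Let $G_i\subset Z_i(K)$ be a finite subgroup of order $n_i\geq2$, and put
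\[f_i(t)=e_i+\prod_{c\in G_i}(t-c).\]
Then $f_i\colon Z_i\to Z_i$ is an \'etale homomorphism with kernel $G_i$. The main cases are $t^{n_i}$ and $t^p-t$. One checks at once:
\begin{equation}\label{central}
\text{an automorphism of $\PP$ which fixes $\infty$ and commutes with $G_i$ lies in $Z_i$.}
\end{equation}
Put $\Gamma=G_0*\dots*G_g$. Let $\chi_i\colon\Gamma\to G_i$ be the projection, $N_i$ its kernel, and $W=\bigcap N_i$. The group $W$ is torsion free.

A \emph{pair of type $i$} is an isomorphism $t\colon\PP\to\PP$, taken up to $t\mapsto c\oplus t$ with $c\in Z_i$. Its \emph{support} is the complement of $t^{-1}(Z_i)$. For $\Gm$ a pair amounts to its pole $a$ and its zero $b$. For $\Ga$ it amounts to its pole $a$ and the polar part at $a$.

Let $\cM$ be the space of tuples $\bt=(t_0,\dots,t_g)$ of pairs of types $0,\dots,g$ with disjoint supports, modulo $PGL_2$. Write $a_i$ for the pole of $t_i$. Put $0^*=1$ and $i^*=0$ for $i\geq1$. We normalize by $t_i(a_{i^*})=e_i$ and take $z=t_0$ as coordinate. This gives the \emph{normal form}
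\[t_0=z,\qquad t_i=e_i+\frac1{q_i(z-a_i)}\quad(i\geq1),\qquad a_0=\infty,\quad a_1=e_0 .\]
So $\cM$ is Zariski open in the affine space $\A=\A^{2g-1}$ with coordinates $a_2,\dots,a_g,q_1,\dots,q_g$.

A tuple defines $\rho\colon\Gamma\to PGL_2$ by $\rho(c)z=t_i^{-1}(c\oplus t_i(z))$ for $c\in G_i$. We write $\gamma z$ for $\rho(\gamma)z$. The tuple is in \emph{good position} if $\rho$ is injective and its image is discontinuous (there are ordinary points, and orbits in $\PP(C)$ have compact closure). These tuples form the set $\Fix\subset\cM$.

\begin{remarks}
(1). Whittaker groups are the case where all $n_i=2$. Here $Z_i=\Gm$ if $\operatorname{char}K\neq2$, and $Z_i=\Ga$ if $\operatorname{char}K=2$.

(2). \emph{Every cyclic covering $X\to\PP$ by a Mumford curve over $C$ has the form $\Omega/\Gamma'\to\Omega/\Gamma$ for a tuple in good position and a subgroup $\Gamma'\subset\Gamma$.} Indeed, the lifts of the covering transformations form a group acting on the tree of the Schottky group of $X$, with finite cyclic stabilizers. The quotient graph embeds in $\PP$, so it is a tree. Two finite cyclic subgroups of $PGL_2(C)$ with non-trivial intersection commute, and cannot form a proper amalgam. Hence the edges with non-trivial group can be contracted, and the group is a free product of finite cyclic groups.
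\end{remarks}

\subsection{Tubes and patterns}
Put $r_i=\min\{|c-e_i|:c\in G_i,\ c\neq e_i\}$ and $r_i'=|f_i'(e_i)|\,r_i$. For $f_i=t^2$ these numbers are $|2|$ and $|4|$. The open disks $D_i=\{|t-e_i|<r_i\}$ and $E_i=\{|t-e_i|<r_i'\}$ are subgroups of $Z_i$. Let $R_i^0\subset\PP_C$ be the set of points with non-trivial stabilizer in $G_i$.

\begin{lemma}\label{disks}
$f_i$ maps $D_i$ isomorphically onto $E_i$. The sets $R_i^0$ and $f_i(R_i^0)$ are closed and connected. The components of their complements are the cosets $c\oplus D_i$, respectively $c\oplus E_i$, with $c\in Z_i(C)$. Over each $c\oplus E_i$ the covering $f_i$ is trivial.
\end{lemma}
\begin{proof}
On $D_i$ one has $|f_i(t)-e_i|=|f_i'(e_i)|\,|t-e_i|$, which gives the first statement. A point of radius $r$ of the affine line is fixed by $c\in G_i$ if and only if $r\geq|c-1|\,|t|$ (for $\Gm$), respectively $r\geq|c|$ (for $\Ga$). So the complement of $R_i^0$ is the disjoint union of the cosets of $D_i$. These open disks are permuted freely by $G_i$, and the rest follows.
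\end{proof}

A point of $\cM(C)$ can be read in two ways. As \emph{fixed points} it is written $\bt$, and its \emph{tubes} are the sets $R_i=t_i^{-1}(R_i^0)$. As \emph{branch points} it is written $\tau=(\tau_i)$, with poles $\alpha_i$, and its tubes are the sets $B_i=\tau_i^{-1}(f_i(R_i^0))$. If the tubes are disjoint, $D_{ij}$ denotes the component of $\PP\setminus R_i$ containing $R_j$, and $E_{ij}$ the component of $\PP\setminus B_i$ containing $B_j$. For $j,k\neq i$ define regular functions on $\cM$ by
\[m_{ijk}=t_i(a_k)\ominus t_i(a_j),\qquad
\lambda_{ij}=\bigl((t_i(z)\ominus t_i(a_j))-e_i\bigr)\cdot\bigl((t_j(z)\ominus t_j(a_i))-e_j\bigr).\]
The last expression has no zeros or poles in $z$, so it does not depend on $z$. For $\Gm$ these are the cross ratios \eqref{cross}.

\begin{lemma}\label{disjoint}
$R_i\cap R_j=\emptyset$ if and only if $|\lambda_{ij}(\bt)|<r_ir_j$. In that case $D_{ij}\cup D_{ji}=\PP$, and $D_{ij}\cap D_{ji}$ is an open annulus. Similarly, $B_i\cap B_j=\emptyset$ if and only if $|\lambda_{ij}(\tau)|<r_i'r_j'$.
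\end{lemma}
\begin{proof}
Let $D\ni a_j$ and $D'\ni a_i$ be the disks on which the two factors of $\lambda_{ij}$ have absolute value $<r_i$, respectively $<r_j$. They are components of $\PP\setminus R_i$ and $\PP\setminus R_j$. If $|\lambda_{ij}|<r_ir_j$, they cover $\PP$ and the assertions follow. Otherwise they are disjoint, so some point of the path $[a_i,a_j]$ lies in neither. As the tubes are connected, $[a_i,a_j]\setminus D\subset R_i$ and $[a_i,a_j]\setminus D'\subset R_j$. Hence the tubes meet. The proof for $B_i,B_j$ is the same.
\end{proof}

\begin{definitions}\label{defs}
(1). $\Br\subset\cM$ is the open subspace where the $B_i$ are disjoint, that is, where all $|\lambda_{ij}|<r_i'r_j'$. The \emph{pattern} $\Pi$ of a point of $\Br$ is the system of equivalence relations $\sim_i$ on $\{0,\dots,g\}\setminus\{i\}$ given by
\[j\sim_ik\iff E_{ij}=E_{ik}\iff|m_{ijk}-e_i|<r_i'.\]
We write $d_i$ for the number of classes of $\sim_i$, and $\Br_\Pi$ for the set of points with pattern $\Pi$.

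(2). A tuple $\bt$ is \emph{restricted} if the $R_i$ are disjoint and $cD_{ij}\neq D_{ik}$ for all $i$, all $j,k\neq i$ and all $c\in G_i\setminus\{e_i\}$. Equivalently, $|\lambda_{ij}|<r_ir_j$ and $|m_{ijk}-c|\geq r_i$. The restricted tuples form the space $\Res$. The pattern of a restricted tuple is given by
\[j\sim_ik\iff D_{ij}=D_{ik}\iff|m_{ijk}-e_i|<r_i,\]
and $\Fix_\Pi$ is the set of restricted tuples with pattern $\Pi$.

(3). $\Kum\to\Br$ is the finite \'etale covering with equations
\[f_i(v_{ij})=\tau_i(\alpha_j)\quad(j\neq i),\qquad v_{ii^*}=e_i,\]
where $\tau$ is in normal form. It is a torsor under the group
\[A=\{(c_{ij})_{j\neq i}:c_{ij}\in G_i,\ c_{ii^*}=e_i\}\cong\prod_iG_i^{\,g-1}.\]

(4). A point of $\Kum$ is \emph{coherent} if $|(v_{ik}\ominus v_{ij})-c|\geq r_i$ for all $i,j,k$ and $c\in G_i\setminus\{e_i\}$. These points form the space $\Coh$, and $\Coh_\Pi$ is its part above $\Br_\Pi$.
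\end{definitions}

All these sets are analytic domains. One has $j\sim_ik$ if and only if $v_{ik}\ominus v_{ij}\in G_i\oplus D_i$. So coherence means that $v_{ik}\ominus v_{ij}\in D_i$ whenever $j\sim_ik$. By Lemma~\ref{disks}, $v_{ik}$ is then an analytic function of $v_{ij}$ and $\tau$. Let $I_i$ be a set of representatives for the classes of $\sim_i$ not containing $i^*$. It follows that $\Coh_\Pi$ is the covering of $\Br_\Pi$ with equations
\begin{equation}\label{kummer}
f_i(v_{ij})=\tau_i(\alpha_j)\qquad(0\leq i\leq g,\ j\in I_i).
\end{equation}
It is a torsor under $A_\Pi=\{c\in A:c_{ij}=c_{ik}\text{ if }j\sim_ik\}\cong\prod_iG_i^{\,d_i-1}$.

\begin{lemma}\label{connected}
A non-empty $\Fix_\Pi$ is geometrically connected.
\end{lemma}
\begin{proof}
Suppose first that all $d_i=1$. By Lemma~\ref{disjoint}, $\Fix_\Pi$ is then defined by the \emph{closed disk condition}: the disks $\PP\setminus D_{j0}=\{|z-a_j|\leq(r_j|q_j|)^{-1}\}$, $j\geq1$, are disjoint and contained in $D_0$. If one coordinate varies and the others are kept fixed, the allowed values form a set $\{|q_j|>r\}$, or an open disk minus finitely many closed disks. These sets are connected. Any two $C$-valued points are joined by such moves: make all $|q_j|$ large, and then move the $a_j$ one at a time, passing through new auxiliary values.

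In general we use induction on $g$. After renumbering, $\sim_0$ has classes $J_1,\dots,J_h$ with $h\geq2$. Choose $j_k\in J_k$, with $j_1=1$. For $j\in J_k$ and $l\notin J_k$ one has $R_l\subset\PP\setminus D_{0j}\subset D_{j0}$. So the conditions at the index $j$ involve only the subtuple indexed by $J_k\cup\{0\}$. Send $\bt$ to these $h$ subtuples and to $(a_{j_2},\dots,a_{j_h})$. This identifies $\Fix_\Pi$ with the product of $h$ spaces of the same kind with smaller $g$, and of the space of $(c_2,\dots,c_h)\in Z_0^{h-1}$ such that $e_0,c_2,\dots,c_h$ lie in distinct cosets of $G_0\oplus D_0$. In the last space one can again move one coordinate at a time, in the connected set $Z_0$ minus finitely many disjoint open disks.
\end{proof}

\section{Good position}\label{s3}

The space $\mathbb{H}=\PP_C\setminus\PP(C)$ is a metric tree. Let $o$ be the Gauss point, and let $(z|w)$ be the length of $[o,z]\cap[o,w]$. Then $(z|w)\geq\min((z|v),(v|w))$, and $e^{-(z|w)}$ is the spherical distance on $\PP(C)$. Put $\ell(\gamma)=\operatorname{dist}(o,\gamma o)$. In terms of maximum norms of matrices and vectors one has, for $z\in\PP(C)$,
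\begin{equation}\label{norms}
\ell(\gamma)=\log\frac{\|\gamma\|^2}{|\det\gamma|},\qquad
(z|\gamma^{-1}o)=\log\frac{\|\gamma\|\,\|z\|}{\|\gamma z\|},\qquad
(\gamma z|\gamma o)=\ell(\gamma)-(z|\gamma^{-1}o).
\end{equation}
(It suffices to check this for diagonal $\gamma$.)

For $i\geq1$, the element $c\in G_i$ acts on $w=1/(z-a_i)$ by $w\mapsto cw+(c-1)q_i$, respectively by $w\mapsto w+cq_i$. Therefore \emph{every $\rho(\gamma)$ is represented by a matrix of polynomials on $\A$ with constant non-zero determinant}. In particular $\rho$ is defined on all of $\A$, and each $\ell(\gamma)$ is a continuous function on $\A$.

A \emph{letter} is a non-trivial element of some $G_i$, and $|\gamma|$ is the length of the reduced word $\gamma$. We call a point of $\A$ \emph{proper} if, at this point, $\ell(\gamma)\to\infty$ as $|\gamma|\to\infty$. The next lemma is the usual local-to-global argument for quasi-geodesics.

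\begin{lemma}\label{uniform}
A proper point has a neighbourhood $U$ in $\A$ on which, for certain $\epsilon,M>0$,
\[\ell(s)\leq M,\qquad\ell(\gamma)\geq\epsilon|\gamma|-M,\qquad(\gamma o|\gamma'o)\geq\epsilon|\gamma'|-2M\]
for all letters $s$, all $\gamma\in\Gamma$ and all initial segments $\gamma'$ of $\gamma$.
\end{lemma}
\begin{proof}
We work first at the given point, and take $M_0$ larger than all $\ell(s)$. Let $\gamma,\delta$ begin with letters from different factors, and write $[o,\gamma o]\cap[o,\delta o]=[o,p]$. There are initial segments $\gamma',\delta'$ with $\gamma'o$ and $\delta'o$ within distance $M_0$ of $p$. Then $\ell(\gamma'^{-1}\delta')\leq2M_0$. This bounds $|\gamma'^{-1}\delta'|=|\gamma'|+|\delta'|$. Hence $(\gamma o|\delta o)<b$ for a constant $b$.

Choose $m$ with $\ell(\gamma)>2b+1$ for $|\gamma|=m$. Let $U$ be defined by these finitely many inequalities, by $(\gamma o|\delta o)<b$ for $\gamma,\delta$ as above of length $m$, and by $\ell(s)<M_0$. At a point of $U$, a reduced word $\gamma$ of length $km$ gives a broken path from $o$ to $\gamma o$. It has $k$ segments of length $>2b+1$, and consecutive segments overlap in length $<b$. In a tree this implies $\ell(\gamma)\geq k$. The first two inequalities follow. For consecutive initial segments $\gamma',\gamma's$ one has $(\gamma'o|\gamma'so)\geq\ell(\gamma')-M$, which gives the third.
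\end{proof}

Put $\beta(z)=\sup_{\gamma\in\Gamma}(z|\gamma o)$.

\begin{proposition}\label{good}
A point of $\A(C)$ lies in $\Fix$ if and only if it is proper. In particular $\Fix$ is an open subset of $\A$. For such a point:
\begin{itemize}
\item[(1)] $z\in\PP(C)$ lies in the set $\Omega$ of ordinary points if and only if $\beta(z)<\infty$.
\item[(2)] The supports of the $t_i$ lie in $\Omega$.
\item[(3)] The points of $\Omega$ with non-trivial stabilizer form the disjoint union of the tubes $\gamma R_i$, where $0\leq i\leq g$ and $\gamma\in\Gamma/G_i$. On $\gamma R_i$ the stabilizers are contained in $\gamma G_i\gamma^{-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
In good position $W$ is a Schottky group. It acts freely and with compact quotient on a locally finite subtree of $\mathbb{H}$ \cite[Chapter I]{G-vdP}. So the point is proper.

Let the point be proper. The kernel of $\rho$ is finite and normal, hence trivial. If some $q_i=0$, or if two supports meet, then two letters from different factors have a common fixed point in $\PP(C)$. Their commutator has infinite order and is unipotent, so it fixes a point of $\mathbb{H}$. This is impossible, and the point lies in $\cM$.

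By Lemma~\ref{uniform}, the points $\gamma'o$ along an infinite reduced word converge to a point of $\PP(C)$, which depends continuously on the word. These limits form a compact invariant set $\cL$. Every infinite sequence of distinct $\gamma$ has a subsequence with $(\gamma o|w)\to\infty$ for some $w\in\cL$. Hence $\beta(z)=\infty$ exactly for $z\in\cL$. For $z\notin\cL$ one has $(\gamma z|\gamma o)\geq\ell(\gamma)-\beta(z)$, so the orbit of $z$ has compact closure and accumulates exactly at $\cL$. Thus $\Gamma$ is discontinuous with limit set $\cL$, and (1) holds.

Suppose that a letter $s$ fixes $a\in\cL$. It fixes a tail of the ray $[o,a)$, and this ray stays within distance $M$ of $\Gamma o$. So $\ell(\gamma^{-1}s\gamma)\leq2M$ for infinitely many $\gamma$. Then $s$ has an infinite centralizer in $\Gamma$, which is false. This proves (2). Stabilizers of points of $\Omega$ are finite, and a non-trivial finite subgroup of $\Gamma$ lies in $\gamma G_i\gamma^{-1}$ for a unique $i$ and a unique coset $\gamma G_i$. This proves (3).
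\end{proof}

By \eqref{norms}, applied to $C$-valued points, each $(z|\gamma o)$ is a continuous function on $\Fix\times\PP$. Let $\bO\subset\Fix\times\PP$ be the set where $\beta<\infty$. Its fibres are the sets $\Omega$.

\begin{lemma}\label{family}
$\bO$ is open. On a compact subset of $\bO$ the function $\beta$ is bounded, and $(\gamma z|\gamma o)\to\infty$ uniformly. Moreover there is a $b$ such that, for all but finitely many $\gamma$, one has $(\gamma z|a)\leq b$ on this subset for each point $a$ of the supports.
\end{lemma}
\begin{proof}
Let $\beta<b$ at a given point and choose $m$ with $\epsilon m-2M>b$. In a neighbourhood, $(z|\gamma'o)<b$ for all $|\gamma'|\leq m$. If $\gamma$ has an initial segment $\gamma'$ of length $m$, then $(\gamma o|\gamma'o)>b$ and hence $(z|\gamma o)<b$. So $\bO$ is open and $\beta$ is locally bounded. Now let $b$ bound $\beta(z)$ and the $\beta(a)$ on the compact subset. Then $(\gamma z|\gamma o)\geq\ell(\gamma)-b$. Once this exceeds $b$, the inequality $(a|\gamma o)\leq b$ forces $(\gamma z|a)\leq b$.
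\end{proof}

The following ping-pong argument extends \cite[Proposition 7.2]{vdP-T}; compare \cite[Lemma 3.18]{Y1}.

\begin{proposition}\label{pingpong}
A restricted tuple is in good position. The tree $\Sigma$ spanned by its poles meets no tube $\gamma R_k$ other than $R_0,\dots,R_g$. The set $\Res$ is closed in $\Fix$.
\end{proposition}
\begin{proof}
Let $\gamma=s_1\cdots s_m$ be reduced, with $m\geq1$ and $s_l\in G_{i_l}$, and let $k=i_{m+1}\neq i_m$. Put $V_l=s_1\cdots s_lD_{i_li_{l+1}}$. Since the tuple is restricted,
\[s_{l+1}D_{i_{l+1}i_{l+2}}\subset\PP\setminus D_{i_{l+1}i_l}\subset D_{i_li_{l+1}}.\]
So $V_1\supset\dots\supset V_m\supset\gamma R_k$. The boundary points of consecutive disks have distance at least $\mu>0$, the smallest modulus of an annulus $D_{ij}\cap D_{ji}$. The boundary points of $V_1$ and of $\gamma^{-1}V_m$ belong to a fixed finite subset of $\mathbb{H}$. Thus $\ell(\gamma)-m\mu$ is bounded below, and the tuple is proper. The disk $V_1$ contains no $a_j$, so it does not meet $\Sigma$.

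On $\Fix$ the tubes are always disjoint, and the remaining conditions for $\Res$ are closed.
\end{proof}

\begin{lemma}\label{contractible}
$\Fix$ is contractible.
\end{lemma}
\begin{proof}
We use a homotopy of the kind introduced in \cite[\S6.1]{Be1}. Let $X=(X_k)$ be the coordinates of $\A$, and write $P(X+V)=\sum P_\nu(X)V^\nu$ for a polynomial $P$. For $y\in\A$ and $r\geq0$ define $y_r\in\A$ by $|P(y_r)|=\max_\nu|P_\nu(y)|\,r^{|\nu|}$. This point depends continuously on $(y,r)$, and $y_0=y$. For $r\geq\|y\|:=\max|X_k(y)|$ it is the Gauss point $\eta_r$ of the polydisk of radius $r$ around $0$.

One has $|P(y_r)|\geq|P(y)|$. By \eqref{norms}, each $\ell(\gamma)$ is therefore at least as large at $y_r$ as at $y$. So $y\in\Fix$ implies $y_r\in\Fix$. The closed disk condition shows that $\Fix\neq\emptyset$, hence $\Fix$ contains a ray $\{\eta_r:r\geq R\}$. The homotopy $(y,s)\mapsto y_{s\max(R,\|y\|)}$, $0\leq s\leq1$, moves $\Fix$ within itself into this ray.
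\end{proof}

\section{Theta functions and the morphism $FB$}\label{s4}

For $\bt\in\Fix(C)$ and $z\in\Omega$ put
\begin{equation}\label{theta}
u_i(z)=\bigoplus_{\gamma\in N_i}\bigl(t_i(\gamma z)\ominus t_i(\gamma a_{i^*})\bigr).
\end{equation}
For $\Gm$ this is a theta function for $N_i$, as in \cite[Chapter II]{G-vdP}. For $\Ga$ it is a Poincar\'e series. Other theta formulas for the branch points can be found in \cite{T,Ko,vdP-T}.

\begin{proposition}\label{hauptmodul}
Formula \eqref{theta} defines an analytic map $u_i\colon\bO\to\PP$. Near the support of $t_i$ it has the form $H\oplus t_i$, with $H$ analytic and $Z_i$-valued. One has $u_i(\delta z)=\chi_i(\delta)\oplus u_i(z)$ for $\delta\in\Gamma$. On each fibre, $u_i$ induces an isomorphism $\Omega/N_i\to\PP$.
\end{proposition}
\begin{proof}
By Proposition~\ref{good}(3), all $t_i(\gamma a_{i^*})$ lie in $Z_i$, and for given $z$ at most one $\gamma\in N_i$ has $t_i(\gamma z)\notin Z_i$. Consider a compact subset of $\bO$. By Lemma~\ref{family}, the spherical distance between $\gamma z$ and $\gamma a_{i^*}$ tends to $0$ uniformly, while both points stay uniformly away from the support of $t_i$. So the terms of \eqref{theta} tend to $e_i$ uniformly. This proves the first two statements.

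The set $N_i$ represents the cosets $G_i\backslash\Gamma$, so
\begin{equation}\label{difference}
u_i(z)\ominus u_i(w)=\bigoplus_{\gamma\in G_i\backslash\Gamma}\bigl(t_i(\gamma z)\ominus t_i(\gamma w)\bigr).
\end{equation}
This is invariant under $(z,w)\mapsto(\delta z,\delta w)$. Hence $u_i\circ\delta=c(\delta)\oplus u_i$ for a homomorphism $c\colon\Gamma\to Z_i(C)$. For $\delta\in G_j$ with $j\neq i$, evaluation at $a_j$ gives $c(\delta)=e_i$. For $\delta\in G_i$ one has $(H\circ\delta)\oplus\delta=c(\delta)\oplus H$, and evaluation at $a_i$ gives $c(\delta)=\delta$. Finally, $u_i$ has exactly one pole on the smooth projective curve $\Omega/N_i$, and this pole is simple.
\end{proof}

Each $f_i\circ u_i$ identifies $\Omega/\Gamma$ with $\PP$. Put $x=f_0\circ u_0$. There are unique automorphisms $\tau_i$ of $\PP$ with
\begin{equation}\label{relation}
f_i\circ u_i=\tau_i\circ x .
\end{equation}
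The pole of $\tau_i$ is $\alpha_i=x(a_i)$, and for $\Gm$ its zero is $\beta_i=x(b_i)$. Further $\tau_0=\mathrm{id}$ and $\tau_i(\alpha_{i^*})=e_i$. The point $u_i(z)$ lies in $R_i^0$ if and only if $\chi_i$ is non-trivial on the stabilizer of $z$. So
\begin{equation}\label{preimage}
x^{-1}(B_i)=\coprod_{\gamma\in\Gamma/G_i}\gamma R_i .
\end{equation}
In particular the $B_i$ are disjoint. We obtain maps
\[FB\colon\Fix\to\Br,\quad\bt\mapsto\tau=(\tau_i),\qquad
\Phi\colon\Fix\to\Kum,\quad\bt\mapsto\bigl(\tau,(u_i(a_j))_{j\neq i}\bigr).\]
They are analytic. This is clear for the $u_i(a_j)$ and the $\alpha_j$. The inverse of the coordinate $q_i$ of $\tau$ equals $(f_i\circ u_i-e_i)(x-\alpha_i)$. It is the constant term of the Laurent expansion of this product at $z=\infty$, and so it is analytic too.

Consider the automorphisms $\phi$ of $\Gamma$ for which there are $w_i\in\Gamma$ with $\phi(c)=w_icw_i^{-1}$ for all $c\in G_i$. Let $\cG$ be the group of these automorphisms modulo the inner ones. The cosets $w_iG_i$ are determined by $\phi$. The formula $\bt\phi=(t_i\circ\rho(w_i)^{-1})_i$ defines a right action of $\cG$ on $\Fix$ by analytic automorphisms. It replaces $\rho$ by $\rho\circ\phi$. Since $\chi_i\circ\phi=\chi_i$, the map
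\[\kappa\colon\cG\to A,\qquad\kappa(\phi)_{ij}=\chi_i(w_j)\ominus\chi_i(w_{i^*}),\]
is a homomorphism. It is surjective, as one sees by conjugating a single factor $G_j$ by an element of $G_i$. Put $\cG_1=\ker\kappa$.

\begin{lemma}\label{equivariant}
$FB(\bt\phi)=FB(\bt)$ and $\Phi(\bt\phi)=\kappa(\phi)\cdot\Phi(\bt)$.
\end{lemma}
\begin{proof}
Formula \eqref{theta} does not depend on the coordinate $z$, so we need not normalize $\bt\phi$. Passing to $\bt\phi$ permutes the terms of \eqref{difference} by $G_i\gamma\mapsto G_iw_i^{-1}\phi(\gamma)$, and replaces $a_j$ by $w_ja_j$. So $u_i$ is replaced by $u_i\ominus\chi_i(w_{i^*})$. Both formulas follow.
\end{proof}

In positive characteristic, a count of the fibres does not show that $FB$ is \'etale. We compute the tangent map, with a vector field which is an analogue of an Eichler integral.

\begin{proposition}\label{etale}
$FB$ and $\Phi$ are \'etale.
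\end{proposition}
\begin{proof}
Both $\Fix$ and $\Br$ are open in $\A$. So it suffices to show that a tangent vector $v$ at $\bt\in\Fix(C)$ which is killed by $FB$ is zero. We consider the family $\bt+sv$, and a dot denotes $\partial/\partial s$ at $s=0$. Thus $\dot\tau_i=0$ for all $i$.

\emph{First step}. The map $x$ is separable, so there is a unique meromorphic vector field $\xi$ on $\Omega$ with $dx(\xi)=\dot x$. Differentiating \eqref{relation}, and using that $f_i$ is separable, gives $du_i(\xi)=\dot u_i$ for all $i$. At each point of $\Omega(C)$ some $N_i$ has trivial stabilizer, and then $u_i$ is unramified at this point. Hence $\xi$ has no poles. Differentiating $x\circ\gamma=x$ gives
\[\xi(\gamma z)=d\gamma(\xi(z))-\dot\gamma(z).\]

\emph{Second step}. Choose a compact $V\subset\Omega$ with $\Gamma V=\Omega$, and $r>0$ with $\{|s|\leq r\}\times V\subset\bO$. Apply Lemma~\ref{family} to this set and to $a_0=\infty$. For almost all $\gamma$ one finds $|\gamma z|\leq e^b$ on this set, and so $|\dot\gamma(z)|\leq e^b/r$ on $V$ by Cauchy's estimate. The spherical derivative of $\gamma$ at $z$ is $\exp(2(z|\gamma^{-1}o)-\ell(\gamma))$, which is bounded on $V$ uniformly in $\gamma$. Hence $\xi$ is bounded on $\Omega$ for the spherical metric.

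Write $\xi=(P+h)\,\partial_z$, with $P$ a polynomial of degree $\leq2$ and $h(\infty)=0$. Then $h$ is a bounded analytic function on $\Omega$. Cover the compact set $\cL$ by finitely many disjoint open disks of radius $\epsilon$ with centres in $\cL$. The Mittag-Leffler decomposition on their complement \cite[\S2.2]{F-vdP} gives $|h(z)|\leq\|h\|\,\epsilon/\min_{w\in\cL}|z-w|$. Letting $\epsilon\to0$ shows that $h=0$. So $\xi$ is a regular vector field on $\PP$.

\emph{Third step}. Let $\zeta_i$ be the regular vector field on $\PP$ with $dt_i(\zeta_i)=\dot t_i$. In the coordinate $t=t_i$, let $\theta_i$ be $t\partial_t$ for $\Gm$ and $\partial_t$ for $\Ga$. It vanishes only on the support of $t_i$. Near this support $u_i=H(s,t)\oplus t$, and $du_i(\xi)=\dot u_i$ gives
\[\xi-\zeta_i=\frac{\partial_sH}{H+\theta_iH}\,\theta_i\quad\text{for }\Gm,\qquad
\xi-\zeta_i=\frac{\partial_sH}{1+\theta_iH}\,\theta_i\quad\text{for }\Ga .\]
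So the rational function $(\xi-\zeta_i)/\theta_i$ has no poles. It is a constant $k_i$.

The normal form gives $\zeta_0=0$, $\zeta_1(a_1)=0$, and $\zeta_i(a_0)=0$ for $i\geq1$. Thus $\xi=k_0\theta_0=\zeta_1+k_1\theta_1$ vanishes at $a_1$, whence $\xi=0$. For $i\geq1$, evaluation at $a_0$ now gives $k_i=0$. So all $\dot t_i=0$, and $v=0$.
\end{proof}

\section{Fundamental domains and the fibres of $FB$}\label{s5}

We use Mumford's uniformization in the following form. A smooth connected projective curve over $C$ of genus $\geq1$ which is locally isomorphic to $\PP$ has as universal covering the set of ordinary points of a Schottky group, and this group is the covering group. Any lift of an isomorphism between two such curves is given by an element of $PGL_2(C)$. See \cite{Mu}, \cite[\S4.4]{Be1} and the proof of \cite[Theorem 2.4]{vdP-T}.

Fix $\tau\in\Br(C)$. Let $Y$ be the fibre product over $\PP$ of the coverings $\pi_i=\tau_i^{-1}\circ f_i$. Their branch loci are disjoint, so $Y$ is smooth. The group $\prod G_i$ permutes the components of $Y$ transitively. Each component has a point above $\alpha_i$, and this point is fixed by $G_i$. So $Y$ is connected. By the Riemann--Hurwitz formula,
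\[2g_Y-2=n_0\cdots n_g\Bigl(-2+\sum(2-2/n_i)\Bigr)\geq0 .\]
By Lemma~\ref{disks}, the $i$-th projection $Y\to\PP$ is a topological covering and a local isomorphism above the complement of $\bigcup_{j\neq i}B_j$. These complements cover $\PP$. Hence $Y=\Omega/\Delta_0$ for a Schottky group $\Delta_0$.

The lifts of the elements of $\prod G_i$ form a discontinuous group $\Delta\subset PGL_2(C)$, with homomorphisms $\chi_i\colon\Delta\to G_i$. Let $p_i\colon\Omega\to\PP$ be induced by the $i$-th projection, and let $x=\pi_i\circ p_i$ be the quotient map for $\Delta$. Points of $\Omega$ outside $\bigcup x^{-1}(B_i)$ have trivial stabilizer.

Let $a\in x^{-1}(\alpha_i)$. Then $\chi_i$ maps the stabilizer $\Delta_a$ isomorphically onto $G_i$, the other $\chi_j$ are trivial on $\Delta_a$, and $p_i$ has a simple pole at $a$. There is a pair $t_a$ of type $i$ with pole $a$ such that $t_a\circ\delta=\chi_i(\delta)\oplus t_a$ for $\delta\in\Delta_a$. For $\Gm$, take as its zero the second fixed point of $\Delta_a$. For $\Ga$, take $t_a$ such that $p_i-t_a$ is regular at $a$. In both cases the required formula follows by comparison with $p_i$ at $a$. By \eqref{central} the pair $t_a$ is unique.

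A \emph{basis} is a tuple $(a_0,\dots,a_g)$ with $a_i\in x^{-1}(\alpha_i)$ and $\Delta=\Delta_{a_0}*\dots*\Delta_{a_g}$.

\begin{lemma}\label{bases}
The map $(a_i)\mapsto\bt=(t_{a_i})$ is a bijection from the set of bases modulo $\Delta$ onto $FB^{-1}(\tau)$. The point $\Phi(\bt)$ is given by $v_{ij}=p_i(a_j)\ominus p_i(a_{i^*})$. If $FB^{-1}(\tau)$ is not empty, then $\cG$ acts simply transitively on it.
\end{lemma}
\begin{proof}
For a basis, $\rho\colon\Gamma\to\Delta$ is an isomorphism compatible with the $\chi_i$. So $\bt$ is in good position. Both $u_i$ and $p_i$ are $G_i$-equivariant isomorphisms $\Omega/N_i\to\PP$ with pole $a_i$. By \eqref{central}, $u_i=p_i\ominus p_i(a_{i^*})$. Here $p_i(a_{i^*})\in G_i$, because $\tau_i(\alpha_{i^*})=e_i$. So the two meanings of $x$ agree, $FB(\bt)=\tau$, and $\Phi(\bt)$ is as stated.

Conversely, let $FB(\bt)=\tau$, and let $\Omega'$ be the set of ordinary points for $\bt$. By \eqref{relation}, the map $(u_i)\colon\Omega'/W\to Y$ is a morphism between coverings of $\PP$ of the same degree, hence an isomorphism. It lifts to an element of $PGL_2(C)$. After this change of coordinate, $\Omega'=\Omega$, $\rho(\Gamma)=\Delta$ and $u_i=p_i$. So the poles of $\bt$ form a basis, and $t_i=t_{a_i}$.

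Suppose that $h\in PGL_2(C)$ carries the tuple of one basis to that of another. Then it carries the function $u_0$ of the first to that of the second, so $x\circ h=x$. As $\Delta$ is countable and $\Omega(C)$ is not, $h\in\Delta$.

Finally, fix a basis $(a_i)$ and identify $\Gamma$ with $\Delta$. The tuple $(w_ia_i)$ is a basis if and only if the maps $c\mapsto w_icw_i^{-1}$ on the $G_i$ define an automorphism of $\Gamma$. The action of $\Delta$ on bases is composition with inner automorphisms. This proves the last statement.
\end{proof}

Let $S\subset\PP$ be the finite tree spanned by $\alpha_0,\dots,\alpha_g$. The set $\pi_i^{-1}(S)$ is the finite tree spanned by $\infty$ and the points above the $\alpha_j$. Hence $x^{-1}(S)$ is a locally finite graph.

\emph{This graph is a tree.} Indeed, a component $E$ of $\PP\setminus S$ is an open disk, and a tube which meets $E$ contains its boundary point. So there is an $i$ with $E\cap B_j=\emptyset$ for all $j\neq i$. Then $x^{-1}(E)$ is a topological covering of $\pi_i^{-1}(E)$. The latter is a disjoint union of open disks, because $f_i$ is a polynomial and $\alpha_i\notin E$. Thus the components of $\Omega\setminus x^{-1}(S)$ are open disks. An open disk has only one end, so the path in $\Omega$ between two points of $x^{-1}(S)$ cannot enter it.

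The map $p_i$ makes $x^{-1}(S\cap B_i)$ a topological covering of the finite tree $\pi_i^{-1}(S)\cap R_i^0$, which contains $\infty$. So each component of $x^{-1}(S\cap B_i)$ contains exactly one point $a$ above $\alpha_i$. Contract this component to a vertex, again called $a$. Doing so for all $i$ turns $x^{-1}(S)$ into a tree $\cT$ with an action of $\Delta$. The vertex $a$ has stabilizer $\Delta_a$, and all other points of $\cT$ have trivial stabilizer. The quotient $\bar S=\cT/\Delta$ is the tree obtained from $S$ by contracting each $S\cap B_i$ to a vertex $\alpha_i$. The $d_i$ edges at $\alpha_i$ correspond to the distinct disks $E_{ij}$. Trees of this kind are familiar from the study of automorphisms of free products \cite{M-M,G-L}.

A \emph{fundamental domain} is a subtree of $\cT$ which maps isomorphically onto $\bar S$. This adapts the construction of \cite[\S4]{vdP-T}. By Bass--Serre theory \cite[Chapter I, \S4]{Se}, fundamental domains exist, and the vertices $a_0,\dots,a_g$ of a fundamental domain form a basis. They also span the fundamental domain.

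\begin{proposition}\label{fibres}
The fibre $FB^{-1}(\tau)$ is not empty. The map $\Phi$ is a bijection from the restricted tuples in this fibre onto the coherent points above $\tau$. These tuples have the same pattern as $\tau$.
\end{proposition}
\begin{proof}
The first statement follows from Lemma~\ref{bases} and the existence of a fundamental domain.

\emph{Restricted tuples correspond to fundamental domains modulo $\Delta$.} Let $(a_i)$ be a basis with tuple $\bt$, and let $F\subset\cT$ be the tree spanned by the $a_i$. It is the image of the tree $\Sigma$ of Proposition~\ref{pingpong}, and it maps onto $\bar S$. By \eqref{preimage}, the edges of $F$ at $a_i$ correspond to the distinct disks $D_{ij}$. So $\bt$ is restricted if and only if $F\to\bar S$ is locally injective at $a_0,\dots,a_g$. This holds if $F$ is a fundamental domain. Conversely, let $\bt$ be restricted. By Proposition~\ref{pingpong}, all other points of $F$ have trivial stabilizer. So $F\to\bar S$ is a locally injective map of trees, and hence an isomorphism. Both patterns are read off from the tree $F\cong\bar S$, so they agree.

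\emph{Fundamental domains modulo $\Delta$ correspond to coherent points.} The group $\Delta_0$ acts freely on $\cT$, and $\bar S$ is simply connected. So the fundamental domains modulo $\Delta_0$ correspond to the sections of $\cT/\Delta_0\to\bar S$. Let $\cT_i$ be obtained from $\pi_i^{-1}(S)$ by contracting the components above the sets $S\cap B_j$. Near any point of $S$, all but at most one of the $\pi_i$ are trivial coverings. Therefore $\cT/\Delta_0$ is the fibre product of the $\cT_i$ over $\bar S$.

A section of $\cT_i\to\bar S$ is a choice of one component of $\pi_i^{-1}(E)$ for each of the $d_i$ disks $E=E_{ij}$. Equivalently, it is a choice of points $p_i(a_j)\in\pi_i^{-1}(\alpha_j)$, for $j\neq i$, such that $p_i(a_j)$ and $p_i(a_k)$ lie in the same coset of $D_i$ whenever $j\sim_ik$. Dividing by $\Delta/\Delta_0=\prod G_i$ amounts to passing to $v_{ij}=p_i(a_j)\ominus p_i(a_{i^*})$. These are exactly the coherent points above $\tau$.

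By Lemma~\ref{bases}, the composition of the two bijections is $\Phi$.
\end{proof}

\section{The Galois covering $FB\colon\Fix\to\Br$}\label{s6}

\begin{lemma}\label{proper}
For $U$ as in Lemma~\ref{uniform}, only finitely many $\phi\in\cG$ satisfy $U\phi\cap U\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $\bt$ and $\bt\phi$ lie in $U$, and let $\Gamma$ act through $\bt$. The representation of the normalized tuple $\bt\phi$ is conjugate to $\rho\circ\phi$. So there is a point $p\in\mathbb{H}$ which is moved at most $M$ by $\phi(s)$, for every letter $s$. The same holds for the projection of $p$ onto the closed invariant subtree $\bigcup_{\gamma,s}[\gamma o,\gamma so]$. This projection is within distance $M$ of some $\gamma o$. Hence $\ell(\gamma^{-1}\phi(s)\gamma)\leq3M$, and so $|\gamma^{-1}\phi(s)\gamma|\leq4M/\epsilon$, for all letters $s$. This leaves finitely many possibilities for the class of $\phi$.
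\end{proof}

\begin{theorem}\label{main}
Let $K$ have any characteristic and any residue characteristic, and let $G_0,\dots,G_g$ be as in Section~\ref{s2}.
\begin{itemize}
\item[(1)] $\Phi\colon\Fix\to\Kum$ is a local isomorphism, and it is the universal topological covering of $\Kum$. Its group is $\cG_1$.
\item[(2)] $FB\colon\Fix\to\Br$ is an \'etale Galois covering with group $\cG$. That is, it is surjective, locally on $\Br$ it is a disjoint union of finite \'etale coverings, and $\cG$ acts simply transitively on its geometric fibres.
\item[(3)] $\Phi$ restricts to an isomorphism of analytic spaces $\Res\to\Coh$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{bases} and Proposition~\ref{fibres}, $FB$ is surjective and $\cG$ acts simply transitively on its geometric fibres. By Lemma~\ref{equivariant} and the surjectivity of $\kappa$, the same holds for $\Phi$ and $\cG_1$. In particular the fibres of $\Phi$ on the underlying topological spaces are the $\cG_1$-orbits.

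\emph{The group $\cG_1$ acts freely on the topological space $\Fix$.} Let $y\phi=y$ with $\phi\in\cG_1$. By Proposition~\ref{fibres} the $\cG$-orbit of $y$ meets $\Res$. As $\cG_1$ is normal, we may suppose that $y\in\Res$. Let $\bt$ be a $C$-valued point above $y$. Then $\bt\phi$ also lies above $y$, so both tuples are restricted. They have the same image under $\Phi$. Proposition~\ref{fibres} gives $\bt\phi=\bt$, and so $\phi=1$.

By Lemma~\ref{proper}, each point of the Hausdorff space $\Fix$ now has an open neighbourhood $U$ which is disjoint from its other $\cG_1$-translates. On $U$ the map $\Phi$ is \'etale (Proposition~\ref{etale}) and injective on $C$-valued points for every $C$. So it induces trivial extensions of the completed residue fields. An \'etale morphism with this property is a local isomorphism \cite[Theorem 3.4.1]{Be2}. Hence $\Phi|_U$ is an open immersion, and $\Phi^{-1}(\Phi(U))=\coprod_{\phi\in\cG_1}U\phi$. Together with Lemma~\ref{contractible} this proves (1). Part (2) follows, since $\Kum\to\Br$ is finite \'etale.

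By Propositions~\ref{pingpong} and \ref{fibres}, the analytic domain $X=\Phi^{-1}(\Coh)$ is the disjoint union of the countably many closed sets $\Res\cdot\phi$ with $\phi\in\cG_1$. Each point of $X$ has a compact connected neighbourhood in $X$. By Sierpi\'nski's theorem \cite[Theorem 6.1.27]{En}, a compact connected Hausdorff space has no non-trivial partition into countably many closed sets. So $\Res$ is open in $X$. Thus $\Res\to\Coh$ is a bijective local isomorphism, which proves (3).
\end{proof}

\begin{theorem}\label{strata}
For every pattern $\Pi$ of a point of $\Br$, the map $FB\colon\Fix_\Pi\to\Br_\Pi$ is a finite \'etale Galois covering of geometrically connected spaces, with group
\[A_\Pi\cong\prod_{i=0}^gG_i^{\,d_i-1}.\]
The theta values $v_{ij}=u_i(a_j)$ identify it with the covering defined by the equations \eqref{kummer}.
\end{theorem}
\begin{proof}
By Proposition~\ref{fibres}, $\Fix_\Pi=\Res\cap FB^{-1}(\Br_\Pi)$. By Theorem~\ref{main}(3), $\Phi$ maps this space isomorphically onto $\Coh_\Pi$. Connectedness is Lemma~\ref{connected}.
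\end{proof}

\begin{corollary}\label{field}
Let $L\supset K$ be a complete field and $\tau\in\Br_\Pi(L)$. Let $\bt$ be any tuple in good position above $\tau$, restricted or not. The coordinates of its normal form generate over $L$ the splitting field of the polynomials $f_i(v)-\tau_i(\alpha_j)$, $j\neq i$. The Galois group of this field is a subgroup of $A_\Pi$.
\end{corollary}
\begin{proof}
We may take $K=L$. By Theorem~\ref{main}(1), the points $\bt$ and $\Phi(\bt)$ have the same residue field. Since $G_i\subset Z_i(K)$, every point of $\Kum$ above $\tau$ has the splitting field as its residue field. Some of these points form the $A_\Pi$-torsor $\Coh_\Pi\times_{\Br_\Pi}\{\tau\}$.
\end{proof}

\begin{observation}
The space $\Kum$ is given by finitely many equations and inequalities. For $\Fix$, it is suggested in \cite[\S7]{vdP-T} that there is no closed formula. This holds in the following sense: \emph{for $g\geq2$, the set $\Fix\subset\A$ is not a finite Boolean combination of sets $\{|P|\leq r|Q|\}$ with polynomials $P,Q$.}

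Take a tuple in good position and $\gamma\in G_0*G_1$ of infinite order. Choose the coordinate such that $\gamma z=qz$ with $|q|<1$. Let $\bt_s$ be obtained by replacing $t_j(z)$ by $t_j(z/s)$ for all $j\geq2$. Its coordinates in $\A$ are rational functions of $s$, so each inequality has a constant truth value for small $s\neq0$. For $s=q^k$ the tuple $\bt_s$ is in good position, since it lies in the $\cG$-orbit of the given one. For $s=q^ka_1/a_2$ it is not, since its pole with index $2$ is $\gamma^ka_1$, against Proposition~\ref{good}(3).
\end{observation}

\section{Whittaker curves, and the cases of genus two and three}\label{s7}

In this section all $n_i=2$. Let $d$ be the number of components of $S\setminus\bigcup B_i$. Deleting the vertices $\alpha_i$ from $\bar S$ one at a time shows that $d=1+\sum(d_i-1)$. Each component is adjacent to at least two of these vertices, so $2d\leq\sum d_i=g+d$. Thus the group in Theorem~\ref{strata} is $\{\pm1\}^{d-1}$, with $1\leq d\leq g$.

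\subsection{Residue characteristic different from two}
The tubes are the paths $[a_i,b_i]$ and $[\alpha_i,\beta_i]$. A configuration $(P,m)$ determines a pattern $\Pi$, and ``restricted'' has the meaning of \cite[Definitions 5.1]{vdP-T}. On restricted tuples $FB$ preserves the configuration \cite[Theorem 5.4]{vdP-T}. So the covering $\Fix_{P,m}\to\Br_{P,m}$ is the restriction to $\Br_{P,m}$ of the covering in Theorem~\ref{strata}, and \eqref{kummer} gives its equations.

For $g=2$, write the branch points as in \cite[\S8]{vdP-T}, namely $\{0,\beta_0\},\{1,\beta_1\},\{\infty,\beta_2\}$. In configuration (a) all $d_i=1$ and $FB$ is an isomorphism. In configurations (b) and (c) one has $(d_0,d_1,d_2)=(1,2,1)$, and the covering is exactly $v^2=\beta_1$. This agrees with the approximation $\beta_1\approx b_1^2$ found there.

For $g=3$ we use the numbering of \cite[Figure 2]{vdP-T}. The covering is given by two square roots for the numbers 1, 2, 3, 4, 7 and 8, and by one for the numbers 5 and 6. It is an isomorphism for the numbers 9 and 10.

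\subsection{An example over $\mathbb{Q}_2$}
Consider the pairs of branch points $(\infty,0)$, $(1,65)$, $(c,c+64)$ with $c=5$ or $c=9$. Both tuples have configuration (a). Both lie in $\Br$, since all $|\lambda_{ij}|\leq|64|$. The cross ratios $(m_{012},m_{102},m_{201})$ are $(5,-15,17)$ for $c=5$ and $(9,-7,9)$ for $c=9$.

For $c=9$ all $d_i=1$. There is one restricted tuple of fixed points, and it is defined over $\mathbb{Q}_2$. For $c=5$ one has $(d_0,d_1,d_2)=(2,1,1)$. There are two restricted tuples, and every normalized tuple of fixed points generates $\mathbb{Q}_2(\sqrt5)$. So in residue characteristic $2$ the degree is not constant on a configuration.

\subsection{Characteristic two}
Take $f_i=t^2+t$ and $\tau_i=\delta_i/(x-\alpha_i)$. The Whittaker curve is $y^2+y=\sum\delta_i/(x-\alpha_i)$. The space $\Br$ is given by $|\delta_i\delta_j|<|\alpha_i-\alpha_j|^2$, which is the condition of \cite{Mi}. By Theorem~\ref{main}, $\Fix$ is the universal topological covering of the Artin--Schreier covering of $\Br$ with equations
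\[v_{ij}^2+v_{ij}=\frac{\delta_i}{\alpha_j-\alpha_i}+\frac{\delta_i}{\alpha_{i^*}-\alpha_i}\qquad(j\neq i,i^*).\]

\end{document}
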